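\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\us}{\mathbf{U}}
\newcommand{\vs}{\mathbf{V}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\wc}{\mathbf{c}}
\newcommand{\wdd}{\mathbf{d}}
\newcommand{\wu}{\mathbf{u}}
\newcommand{\wt}{\mathbf{t}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\infty}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}
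\newcommand{\ol}{\overline}

\title{A constant-slope approach to entropy plateaus in non-integer base expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H(q)$ be the topological entropy of the set of unique expansions in base $q$ with digits $0,1,\dots,M$. Alcaraz Barrera, Baker and Kong proved that the plateaus of $H$ are the irreducible and the $*$-irreducible intervals, and Allaart later shortened their argument. We give a short, elementary proof of the full theorem. For each $\be\in(1,M+1]$, we show that the level set $\{H=\log\be\}$ is bounded by the smallest and the largest itinerary of the point $1$ under a symmetric piecewise linear map of slope $\be$. Both kinds of plateau are read off from this description. The proof needs neither transitivity of subshifts nor density of the plateaus, and it gives the continuity of $H$ as a by-product.

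\bigskip
{\it AMS 2020 subject classification}: 11A63 (primary), 37B10, 37B40, 37E05 (secondary)

\bigskip
{\it Key words and phrases}: Univoque set, topological entropy, entropy plateau, map of constant slope, itinerary.
\end{abstract}

\section{Introduction}

Let $M$ be a positive integer and $\Omega_M:=\{0,1,\dots,M\}^\N$. Given a base $q\in(1,M+1]$, each sequence $(x_i)\in\Omega_M$ is a {\em $q$-expansion} of the number $\sum_{i\ge1}x_iq^{-i}$. These expansions go back to R\'enyi \cite{Renyi} and Parry \cite{Parry60}. Since the work of Erd\H{o}s, Jo\'o and Komornik \cite{EJK}, much attention has gone to the set $\us_q$ of sequences that are the only $q$-expansion of the number they represent. Its size is measured by entropy. For $X\subset\Omega_M$, let $B_n(X)$ be the set of words of length $n$ that begin an element of $X$. If $X$ is invariant under the left shift $\si$, then $\#B_n(X)$ is submultiplicative, so we may put
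\[
h(X):=\lim_{n\to\f}\frac1n\log\#B_n(X),\qquad H(q):=h(\us_q).
\]

By \cite{GS,KLD}, $H(q)$ is positive exactly when $q$ exceeds the Komornik--Loreti constant $q_{KL}$. By \cite{KKL,AK19}, $H$ is a devil's staircase. Its steps were determined by Alcaraz Barrera, Baker and Kong \cite{ABK}, following work of Alcaraz Barrera \cite{AB} on the case $M=1$. The purpose of this paper is to give a simple proof of their theorem.

Some notation is needed to state it. Sequences, and words of equal length, are compared in the lexicographic order $\prec$. A bar denotes reflection, which replaces each digit $d$ by $M-d$. The words $w^+$ and $w^-$ come from $w$ by raising and by lowering its last digit by one, when this is possible. We write $\al(q)$ for the largest $q$-expansion of $1$ that has infinitely many nonzero digits. The following two classical facts (see \cite{BK,dVK}) are the only results on $q$-expansions that we use.

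\begin{lemma}\label{lem:classical}
\begin{enumerate}[(i)]
\item The map $\al$ is an increasing bijection from $(1,M+1]$ onto the set of $a\in\Omega_M$ that have infinitely many nonzero digits and satisfy $\si^na\lle a$ for all $n\ge0$.
\item A sequence $x$ lies in $\us_q$ if and only if $\si^nx\prec\al(q)$ whenever $x_n<M$, and $\si^nx\succ\ol{\al(q)}$ whenever $x_n>0$.
\end{enumerate}
\end{lemma}

In particular, $H$ is nondecreasing. Also, if $\al(q)$ begins with $w$, then (i) gives $\al(q)\lle w\al(q)\lle ww\al(q)\lle\cdots$. Thus
\begin{equation}\label{eq:prefix}
\al(q)\lle w^\f\quad\text{for every nonempty prefix $w$ of $\al(q)$}.
\end{equation}

Let $(\tau_i)_{i\ge0}=01101001\dots$ be the Thue--Morse sequence. For $i\ge1$ and $n\ge1$, put
\begin{align*}
\la_i&:=k+\tau_i-\tau_{i-1}, & L_n&:=2^{n-1} &&\text{if }M=2k,\\
\la_i&:=k+\tau_i, & L_n&:=2^{n} &&\text{if }M=2k+1.
\end{align*}
Write $\wt_L:=\la_1\dots\la_L$. If $L\in\{1,2,4,\dots\}$, then $\tau_L=1$ and $\tau_{L+i}=1-\tau_i$ for $0\le i<L$, so that
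\begin{equation}\label{eq:TM}
\wt_{2L}=\wt_L\,\ol{\wt_L}^{\,+}.
\end{equation}
The constant $q_{KL}$ of \cite{KL} and the bases $q_n'$ of \cite{ABK} are given by
\[
\al(q_{KL})=(\la_i),\qquad \al(q_n')=\wt_{L_n}\big(\ol{\wt_{L_n}}^{\,+}\big)^\f,
\]
and $q_T:=q_1'$. Finally, let
\[
\vs:=\{a\in\Omega_M:\ \ol a\lle\si^na\lle a\ \text{ for all }n\ge0\}.
\]
No element of $\vs$ ends in $0^\f$, so each one equals $\al(q)$ for some $q$.

\begin{definition}[\cite{ABK}]\label{def:irreducible}
For $a=(a_i)\in\vs$ and $j\ge1$, consider the implication
\begin{equation}\label{eq:irr}
a_j>0\ \text{ and }\ (a_1\dots a_j^-)^\f\in\vs
\quad\Longrightarrow\quad
a_1\dots a_j\big(\ol{a_1\dots a_j}^{\,+}\big)^\f\prec a.
\end{equation}
Call $a$ {\em irreducible} if \eqref{eq:irr} holds for all $j$. Call it {\em $*$-irreducible} if, for some $n\ge1$, we have $\al(q_{n+1}')\lle a\prec\al(q_n')$ and \eqref{eq:irr} holds for all $j>L_{n+1}$.

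A word $\wc$ whose last digit is less than $M$ {\em generates} the interval $[p_L,p_R]$ if
\[
\al(p_L)=\wc^\f\qquad\text{and}\qquad\al(p_R)=\wc^+(\ol\wc)^\f.
\]
Such an interval, if contained in $(q_{KL},M+1]$, is called {\em irreducible} or {\em $*$-irreducible} when the sequence $\wc^\f$ is.
\end{definition}

An {\em entropy plateau} is a maximal nondegenerate interval on which $H$ takes a single positive value.

\begin{theorem}[\cite{ABK}]\label{thm:main}
The entropy plateaus are exactly the irreducible and the $*$-irreducible intervals. The irreducible ones are contained in $(q_T,M+1]$, and the $*$-irreducible ones in $(q_{KL},q_T)$.
\end{theorem}

The shortest proof we know of is Allaart's \cite{A}. Like the original one, it shows that the subshifts attached to irreducible sequences are transitive. It then separates the plateaus by combining the density of the irreducible intervals with the strict drop of entropy for proper subshifts of a transitive shift of finite type. The $*$-irreducible case is reduced to the irreducible one by a composition of words, which builds on \cite{AK21}.

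We need none of these steps. Rather than fix the base and study its entropy, we fix the value $\log\be$ and write down an interval map of slope $\be$. A count of intervals shows that $H=\log\be$ between the two extreme itineraries of an endpoint. Comparison with nearby slopes shows, by compactness, that $H\neq\log\be$ elsewhere. For the smallest itinerary, \eqref{eq:irr} then follows from the inequality $\be^j>2$.

The tools come from one-dimensional dynamics. Models of constant slope are due to Parry \cite{Parry66} and to Milnor and Thurston \cite{MT}, and it is classical that slope $\be$ gives entropy $\log\be$; see \cite{MS}. Douady \cite{D} described the level sets of the entropy of unimodal maps, whose kneading sequences are tied to the case $M=1$ by \cite{AC}. The work closest to ours concerns maps with two branches. Glendinning and Hall \cite{GH} relate their entropy to renormalization, and Barnsley, Steiner and Vince \cite{BSV} characterize their critical itineraries in the case of constant slope. For two digits, Lu, Steiner and Zou \cite{LSZ} use kneading series to compute the entropy of the univoque set, to prove its continuity, and to find regions where it is constant. Our contribution is the direct route from such models to Theorem \ref{thm:main}, for every $M$. We prove everything we need about the models, including the standard parts.

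Section \ref{sec:maps} introduces the maps and their itineraries. Section \ref{sec:plateaus} determines the level sets of $H$ and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:words} is a supplement, which recovers the algebraic form given to the theorem in \cite{A}.

\section{Itineraries for maps of constant slope}\label{sec:maps}

Fix a {\em slope} $\be\in(1,M+1]$, and let $I:=[-1,1]$. For a digit $d$ and a word $w=w_1\dots w_n$, define
\[
f_d(y):=\be y-(2d-M),\qquad f_w:=f_{w_n}\circ\dots\circ f_{w_1}.
\]
(For even $M$, the $f_d$ are rescaled branches of the symmetric $\be$-transformation of \cite{AS}.) The map $f_w$ is affine with slope $\be^{|w|}$. We have $f_{\ol w}(-y)=-f_w(y)$ and $f_{w^+}=f_w-2$. Hence, if the last digit of $w$ is positive,
\begin{equation}\label{eq:return}
f_w(1)=-1+\de\quad\Longrightarrow\quad f_{\ol w^{\,+}}(-1+z)=-1-\de+\be^{|w|}z\quad\text{for all }z.
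\end{equation}

Say that $d$ is {\em allowed} at $y\in I$ if $f_d(y)\in I$. The intervals $[2d-M-1,2d-M+1]$ lie end to end and cover $\be I$. So some digit is always allowed, and there is a choice only when $f_d(y)=1$ and $f_{d+1}(y)=-1$ for some $d<M$. In particular, a digit that leads into $(-1,1)$ is forced.

An {\em itinerary} of $y\in I$ is a sequence $x\in\Omega_M$ such that $f_{x_1\dots x_n}(y)\in I$ for all $n$. Put
\[
\ph(x):=\sum_{i=1}^\f\frac{2x_i-M}{\be^i},\qquad
K:=\{x\in\Omega_M:\ |\ph(\si^nx)|\le1\ \text{ for all }n\ge0\}.
\]
Since $f_{x_1\dots x_n}(y)=\ph(\si^nx)+\be^n(y-\ph(x))$, the itineraries of $y$ are the $x\in K$ with $\ph(x)=y$. The set $K$ is invariant under $\si$ and under reflection.

Let $E_\be$ be the set of itineraries of $1$. It is nonempty and compact, so it has a smallest element $\ell=\ell_\be$ and a largest element $r=r_\be$. We call $\be$ a {\em branching slope} if $\ell\ne r$.

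\begin{lemma}\label{lem:branching}
If $\be$ is a branching slope, then there is a word $\wa=a_1\dots a_m$ with $a_m<M$ such that
\[
\ell=\wa^\f,\qquad r=\wa^+(\ol\wa)^\f,\qquad \#B_n(E_\be)=2^{\lfloor n/m\rfloor}\quad\text{for all }n.
\]
\end{lemma}

\begin{proof}
Start at $1$, and suppose the first choice comes at step $m$. The first $m$ digits then form either a word $\wa$, which leads to $1$, or $\wa^+$, which leads to $-1$. By symmetry, the first $m$ digits from $-1$ form either $\ol{\wa^+}$, which leads to $1$, or $\ol\wa$, which leads to $-1$. So there are two options at every $m$-th step and one at every other step. It remains to note that $\wa\prec\wa^+$ and $\ol{\wa^+}\prec\ol\wa$.
\end{proof}

We call $\wa$ the {\em branching word} of $\be$. The next lemma is of a standard type; compare \cite{BSV}.

\begin{lemma}\label{lem:order}
\begin{enumerate}[(i)]
\item If $x,x'\in K$ and $\ph(x)<\ph(x')$, then $x\prec x'$.
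\item $K=\{x\in\Omega_M:\ \ol r\lle\si^nx\lle r\ \text{ for all }n\ge0\}$.
\item Both $\ell$ and $r$ lie in $\vs$, and $\ph(\si^n\ell)>-1$ for all $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two sequences $x\prec x'$ first differ at position $n$, then
\begin{equation}\label{eq:difference}
\be^n\big(\ph(x)-\ph(x')\big)\le-2+\ph(\si^nx)-\ph(\si^nx').
\end{equation}
Hence $\ph$ is nondecreasing on $K$, which is (i).

Let $Y$ be the set on the right in (ii). Each $x\in K$ either lies in $E_\be$ or has $\ph(x)<1$, and in both cases $x\lle r$. By the invariance of $K$, it follows that $K\subset Y$. Conversely, let $S$ be the maximum of $\ph$ on the compact set $Y$, attained at $x$. If $S>1$, then $x\prec r$, and \eqref{eq:difference} with $x'=r$ gives $\be^n(S-1)\le S-1$, which is absurd. So $S\le1$. As $Y$ is invariant under $\si$ and reflection, $Y\subset K$.

By (ii), $r\in\vs$. Suppose $\ph(\si^n\ell)=-1$, with $n$ minimal. Then $n\ge1$, and the $n$-th digit $d$ of $\ell$ satisfies $2d-M=\be\ph(\si^{n-1}\ell)+1>1-\be\ge-M$. So $d>0$, and $d-1$ is also allowed at that step, contrary to the minimality of $\ell$. Thus $\ph(\si^n\ell)>-1$ for all $n$, and $\si^n\ell\succ\ol\ell$ by (i). Finally, if $\ph(\si^n\ell)<1$, then $\si^n\ell\prec\ell$ by (i), while if $\ph(\si^n\ell)=1$, then $\si^n\ell=\ell$ by minimality. Hence $\ell\in\vs$.
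\end{proof}

For small slopes the orbit of $1$ follows the Thue--Morse pattern. This is the familiar period doubling of tent maps, in our coordinates. Put
\[
\be_n:=2^{1/L_n},\qquad n\ge1.
\]

\begin{lemma}\label{lem:small}
If $\be\le\be_n$, then every element of $E_\be$ begins with $\wt_{L_{n+1}}$. Moreover, $E_{\be_n}=\{\al(q_n')\}$.
\end{lemma}

\begin{proof}
Let $L$ run through $1,2,4,\dots$, and write $f_{\wt_L}(1)=-1+\de_L$. By \eqref{eq:TM} and \eqref{eq:return},
\[
\de_{2L}=(\be^L-1)\de_L.
\]
We have $\de_1=\be-1\le1$ for even $M$, and $\de_1=\be\le\sqrt2$ for odd $M$. Therefore $0<\de_{2L}\le\de_L<2$ for $L\le L_n$. We claim that, for $L\le L_n$,
\begin{equation}\label{eq:forced}
|f_{\wt_i}(y)|<1\qquad\text{whenever }1-\de_L\le y\le1\text{ and }0<i<L.
\end{equation}
This is vacuous for $L=1$. Assume it for some $L\le L_n/2$, and let $1-\de_{2L}\le y\le1$. The indices $i<L$ are covered by the assumption. Since $\be^L\le\sqrt2$, we have $\be^L\de_{2L}=\be^L(\be^L-1)\de_L<\de_L$, so
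\begin{equation}\label{eq:landing}
-1<f_{\wt_L}(y)\le-1+\de_L.
\end{equation}
This settles $i=L$. For $L<i<2L$ we have $\wt_i=\wt_L\ol{\wt_{i-L}}$, and we apply the assumption to the point $-f_{\wt_L}(y)$. The claim follows.

Now take $L=L_n$ and $y=1$. Then \eqref{eq:landing} holds by the definition of $\de_L$, so the same argument gives $|f_{\wt_i}(1)|<1$ for $0<i<2L$. This also holds for $i=2L$, as $0<\de_{2L}<2$. Hence the first $2L=L_{n+1}$ digits are forced. If $\be=\be_n$, then $\de_{2L}=\de_L$, so the forced block $\ol{\wt_L}^{\,+}$ repeats forever.
\end{proof}

\begin{corollary}\label{cor:length}
Let $\be$ have a branching word of length $m$. If $\be\le\be_n$, then $m>L_{n+1}$. In all cases, $\be^m\ge2$.
\end{corollary}

\begin{proof}
The first statement holds because $\ell$ and $r$ differ at position $m$. It gives $\be^m>2$ if $\be_{n+1}<\be\le\be_n$ for some $n$. Otherwise $\be>\be_1\ge\sqrt2$, and only $m=1$ needs attention. In that case the equation $f_{a_1}(1)=1$ makes $\be$ an integer.
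\end{proof}

\section{Level sets and entropy plateaus}\label{sec:plateaus}

We first compare $H$ with the entropy of the model. The idea of cutting a word at a first critical time, used in Step 2, also appears in the proofs of constancy in \cite{ABK,A}.

\begin{proposition}\label{prop:compare}
If $\al(q)\lge\ell_\be$, then $H(q)\ge\log\be$. If $\al(q)\lle r_\be$, then $H(q)\le\log\be$.
\end{proposition}

\begin{proof}
Let $R:=\{x\in\Omega_M:|\ph(\si^nx)|<1\text{ for all }n\ge0\}$.

\medskip
{\em Step 1: $h(R)=\log\be$.} For a word $w$ of length $n$, let
\[
O_w:=\{y\in(-1,1):\ |f_{w_1\dots w_i}(y)|<1\ \text{ for }1\le i\le n\}.
\]
Call the nonempty sets $O_w$ the {\em $n$-laps}, and let $N_n$ be their number. They are disjoint open intervals of length at most $2\be^{-n}$, and they cover all but finitely many points of $I$. So $N_n\ge\be^n$. All but countably many points of $I$ have an itinerary in $R$, so $\#B_n(R)=N_n$.

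For the upper bound, fix $p\ge1$ and let $\ep$ be the least length of a $p$-lap. An interval shorter than $\ep$ meets at most two $p$-laps. If an interval $J$ meets $O_{wv}$, then $J$ meets $O_w$ and $f_w(J)$ meets $O_v$. By induction on $j$, an interval shorter than $\ep\be^{-jp}$ therefore meets at most $2^j$ of the $jp$-laps. Covering $I$ by such intervals gives $N_{jp}\le C\be^{jp}2^j$, with $C$ independent of $j$. So $h(R)\le\log\be+(\log2)/p$, and we let $p\to\f$.

\medskip
{\em Step 2: $h(K)\le\log\be$.} Lemma \ref{lem:branching} and Corollary \ref{cor:length} give $\#B_n(E_\be)\le\be^n$ for a branching slope, and this bound is trivial for the other slopes. Let $x\in K$. Either $O_{x_1\dots x_n}$ is a lap, or there is a least $i\in\{0,\dots,n\}$ with $\ph(\si^ix)=\pm1$. In the second case $\si^ix$ or its reflection lies in $E_\be$, and $O_{x_1\dots x_{i-1}}$ is a lap if $i\ge1$. Hence
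\[
\#B_n(K)\le N_n+2\be^n+2(M+1)\sum_{i=1}^nN_{i-1}\be^{n-i}.
\]
By Step 1, the right side has exponential growth rate $\log\be$.

\medskip
{\em Step 3: comparison with $\us_q$.} By Lemma \ref{lem:order}(i), all shifts of an element of $R$ lie strictly between $\ol\ell$ and $\ell$. So if $\al(q)\lge\ell$, then $R\subset\us_q$ and $H(q)\ge\log\be$.

Now let $\al(q)\lle r$ and $x\in\us_q$. If $\si^nx\prec\al(q)$, then also $\si^{n+1}x\prec\al(q)$. Indeed, for $x_{n+1}<M$ this is Lemma \ref{lem:classical}(ii), and for $x_{n+1}=M$ we get $\si^{n+1}x\prec\si\al(q)\lle\al(q)$. The inequality $\si^nx\succ\ol{\al(q)}$ persists in the same way. By Lemma \ref{lem:order}(ii), it follows that $\si^jx\in K$ as soon as $x_1\dots x_j\notin\{0^j,M^j\}$. Taking the first such $j$, we obtain $\#B_n(\us_q)\le2+2(M+1)n\,\#B_n(K)$. So $H(q)\le\log\be$.
\end{proof}

Because the proposition holds for every slope, it implies its own converse.

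\begin{theorem}\label{thm:level}
For all $q,\be\in(1,M+1]$,
\[
H(q)=\log\be\quad\Longleftrightarrow\quad\ell_\be\lle\al(q)\lle r_\be.
\]
\end{theorem}

\begin{proof}
Only the implication from left to right is left to prove. For a fixed word $w$, the number $f_w(1)$ is a polynomial in the slope. So if $\gamma_i\to\be$ and $x^{(i)}\in E_{\gamma_i}$, then every limit point of $(x^{(i)})$ in the compact space $\Omega_M$ lies in $E_\be$.

Let $H(q)=\log\be$. By Proposition \ref{prop:compare}, $\al(q)\succ r_\gamma$ for $1<\gamma<\be$. Letting $\gamma\uparrow\be$, we find $x\in E_\be$ with $\al(q)\lge x\lge\ell_\be$. Likewise $\al(q)\prec\ell_\gamma$ for $\be<\gamma\le M+1$, and letting $\gamma\downarrow\be$ gives $\al(q)\lle r_\be$. If $\be=M+1$, this last inequality holds because $r_\be=M^\f$.
\end{proof}

Since $\ell_\be,r_\be\in\vs$, both sequences are values of $\al$. With Lemma \ref{lem:branching}, this shows that {\em the entropy plateaus are exactly the intervals generated by the branching words}. We also recover the following known facts.

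\begin{corollary}\label{cor:known}
We have $H(q)=\log\be_n$ if and only if $q=q_n'$, and $H(q)>0$ if and only if $q>q_{KL}$. The function $H$ is continuous.
\end{corollary}

\begin{proof}
The first statement follows from Lemma \ref{lem:small}. It shows that the sequences $\al(q_n')$ decrease strictly, and their limit is $\al(q_{KL})$. So $q>q_{KL}$ if and only if $q>q_n'$ for some $n$, that is, if and only if $H(q)>\log\be_n$ for some $n$. Finally, $H$ is monotone and its range is the whole interval $[0,\log(M+1)]$.
\end{proof}

\begin{example}
Let $M=1$ and $\be=(1+\sqrt5)/2$. The forced digits $11$ carry $1$ to $0$, where both digits are allowed. The branching word is $110$, so $H(q)=\log\be$ exactly when $(110)^\f\lle\al(q)\lle111(001)^\f$.
\end{example}

It remains to match the branching words with Definition \ref{def:irreducible}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\em (a) Every plateau is irreducible or $*$-irreducible.} Let $H=\log\be$ on the plateau $[p_L,p_R]$. The plateau lies in $(q_{KL},M+1]$ and is generated by the branching word of $\be$. Put $a:=\al(p_L)=\ell_\be\in\vs$. We claim that \eqref{eq:irr} holds whenever $\be^j>2$.

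Suppose $\wb:=a_1\dots a_j^-$ satisfies $\wb^\f\in\vs$. Since $\wb^\f\prec a\lle r_\be$, Lemma \ref{lem:order}(ii) puts $\wb^\f$ and its reflection in $K$. By Lemma \ref{lem:order}(iii), $\ph(\si^ja)=f_{a_1\dots a_j}(1)=-1+\de$ with $\de>0$. Now $\ol\wb=\ol{a_1\dots a_j}^{\,+}$, and $\ph\big((\ol\wb)^\f\big)$ is the fixed point of $f_{\ol\wb}$. So by \eqref{eq:return},
\[
\ph\big((\ol\wb)^\f\big)=-1+\frac{\de}{\be^j-1}<-1+\de=\ph(\si^ja).
\]
Lemma \ref{lem:order}(i) gives $(\ol\wb)^\f\prec\si^ja$, which proves the claim.

No $\be_n$ is a branching slope, so there are two cases. If $\be_{n+1}<\be<\be_n$ for some $n$, then the plateau lies in $(q_{n+1}',q_n')$, and $\be^j>2$ for $j>L_{n+1}$. Thus $a$ is $*$-irreducible. If $\be>\be_1$, then the plateau lies in $(q_T,M+1]$, and $\be^j>2$ for $j\ge L_1$. This leaves only $j=1$ with $M$ odd. There the hypothesis of \eqref{eq:irr} gives $2(a_1-1)\ge M$, so $2a_1-M\ge3$, and $f_{a_1}(1)>-1$ yields $\be>2$ after all. Thus $a$ is irreducible.

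\medskip
{\em (b) Every irreducible or $*$-irreducible interval is a plateau.} Let $\wc$ generate such an interval $[p_L,p_R]$. As $p_L>q_{KL}$, we have $H(p_L)=\log\be$ for some slope $\be$, and so $\ell_\be\lle\wc^\f\lle r_\be$.

Suppose $\wc^\f\ne\ell_\be$. Then $\be$ has a branching word $\wa$, of length $m$ say, and
\[
\wa^\f\prec\wc^\f\lle\wa^+(\ol\wa)^\f.
\]
By \eqref{eq:prefix}, $\wc^\f$ begins with $\wa^+$. Since $\wa^\f\in\vs$, the implication \eqref{eq:irr} fails for $\wc^\f$ at $j=m$. So $\wc^\f$ must be $*$-irreducible, with $p_L<q_n'$ and $m\le L_{n+1}$ for some $n$. But then $\be\le\be_n$, which contradicts Corollary \ref{cor:length}.

Hence $\wc^\f=\ell_\be$. It follows that $f_\wc(1)=\ph(\wc^\f)=1$ and $f_{\wc^+}(1)=-1$, so there is a choice at step $|\wc|$. Thus $\be$ has a branching word $\wa$, which is a prefix of $\wc$. If it were a proper prefix, \eqref{eq:prefix} would give $\al(p_R)\lle\wa^\f=\al(p_L)$, which is false. So $\wc=\wa$, and $[p_L,p_R]$ is a plateau.

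\medskip
{\em (c) Location.} By (a), each plateau lies in $(q_{KL},q_T)$ or in $(q_T,M+1]$. A $*$-irreducible one has $p_L<q_T$, so it lies in the former. Conversely, if a plateau lies in $(q_{KL},q_T)$, then $\al(p_L)$ begins with $\wt_{L_1}$ by Lemma \ref{lem:small}. The sequence $(\wt_{L_1}^-)^\f$ is $k^\f$ for $M=2k$ and $((k+1)k)^\f$ for $M=2k+1$, so it lies in $\vs$. At $j=L_1$ the conclusion of \eqref{eq:irr} reads $\al(q_T)\prec\al(p_L)$, which is false. Hence this plateau is not irreducible.
\end{proof}

\section{Plateaus and composition of words}\label{sec:words}

Allaart \cite{A} also expressed Theorem \ref{thm:main} through factorizations of words. For completeness we derive that form too. The definitions are his.

A word $\wc=c_1\dots c_m$ is {\em fundamental} if either $m=1$ and $\ol{c_1}\le c_1<M$, or $m\ge2$ and
\begin{equation}\label{eq:fundamental}
\ol{c_1\dots c_{m-i}}\lle c_{i+1}\dots c_m\prec c_1\dots c_{m-i}\qquad\text{for }1\le i<m.
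\end{equation}
Using \eqref{eq:fundamental} for $i$ and $m-i$, we see that all rotations of $\wc$ lie between $\ol\wc$ and $\wc$, so $\wc^\f\in\vs$. Every branching word is fundamental: the left inequality comes from $\ell\in\vs$, and the right one from $r\in\vs$. Put
\[
\wc[00]:=\wc,\qquad\wc[01]:=\wc^+,\qquad\wc[10]:=\ol{\wc^+},\qquad\wc[11]:=\ol\wc.
\]
The {\em composition} of $\wc$ with a binary word or sequence $\wdd=d_1d_2\dots$ is
\[
\wc\circ\wdd:=\wc[0d_1]\,\wc[d_1d_2]\,\wc[d_2d_3]\cdots.
\]
It is strictly increasing in $\wdd$, because $\wc[e1]=\wc[e0]^+$ for $e=0,1$. A fundamental word is {\em irreducible} if it is not the composition of a fundamental word with a binary word that is fundamental for $M=1$. Let $\wu_n:=\wt_{L_n}^-$. Then $\wu_1$ is fundamental, and $\wu_{n+1}=\wu_n\circ10$. The {\em $n$-irreducible} words are the words $\wu_n\circ\wdd$ with $\wdd$ irreducible for $M=1$.

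A superscript $*$ will mark objects defined with $M=1$ and slope $s$.

\begin{lemma}\label{lem:rescale}
Let $\be\le\be_n$ and $s:=\be^{L_n}$. Then $E_\be=\{\wu_n\circ x:x\in E_s^*\}$. Hence $\be$ is a branching slope if and only if $s$ is one for $M=1$, and if $s$ has branching word $\wdd$, then $\be$ has branching word $\wu_n\circ\wdd$.
\end{lemma}

\begin{proof}
Let $\de:=\de_{L_n}\in(0,2)$ be as in the proof of Lemma \ref{lem:small}, and put $g_0(v):=1+\de v$ and $g_1(v):=-1+\de v$. For $v\in I$ and $e\in\{0,1\}$, we have $g_e(v)\in I$ if and only if $f_e^*(v)\in I$. Indeed, both conditions mean $v\le0$ when $e=0$, and $v\ge0$ when $e=1$. From $f_{\wu_n^+}(1)=-1+\de$ we get
\[
f_{\wu_n[ee']}(g_e(v))=g_{e'}(f_e^*(v))\qquad\text{for }e,e'\in\{0,1\}.
\]
Suppose $v\in I$ and $v':=f_e^*(v)\in I$. By \eqref{eq:forced} and symmetry, the first $L_n-1$ digits from $g_e(v)$ are forced to be those of $\wu_n[e0]$. The next digit must complete $\wu_n[e0]$ or $\wu_n[e1]$, since any other leads to a point of modulus at least $3-\de>1$. So the possible blocks are the $\wu_n[ee']$ with $f_{e'}^*(v')\in I$, and they lead to $g_{e'}(v')$. Now iterate, starting from $1=g_0(0)$ and noting that $f_0^*(0)=1$.
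\end{proof}

\begin{theorem}[\cite{A}]\label{thm:words}
Let $\wc$ be a word with $\wc^\f\succ\al(q_{KL})$.
\begin{enumerate}[(i)]
\item It generates a plateau in $(q_T,M+1]$ if and only if it is irreducible.
\item It generates a plateau in $(q_{n+1}',q_n']$ if and only if it is $n$-irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\wc$ generate a plateau in $(q_T,M+1]$. Then $\wc$ is fundamental, and $\wc^\f$ is an irreducible sequence. Suppose $\wc=\wb\circ\wdd$ with both factors fundamental. Then $\wdd$ begins with $1^p0$ for some $p\ge1$, so $\wc$ begins with $\wb^+(\ol\wb)^{p-1}\ol{\wb^+}$. This violates \eqref{eq:irr} at $j=|\wb|$.

Conversely, let $\wc$ be irreducible. As $\wc^\f\in\vs$, Theorem \ref{thm:level} and Corollary \ref{cor:known} give a slope $\be$ with $\ell_\be\lle\wc^\f\lle r_\be$. By Lemma \ref{lem:order}, $\wc^\f\in E_\be$. So $f_\wc(1)=1$, and there is a choice at step $|\wc|$. By the proof of Lemma \ref{lem:branching}, $\wc=\wa\circ\wdd$, where $\wa$ is the branching word of $\be$ and $\wdd=d_1\dots d_t$ is a binary word ending in $0$.

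Suppose $t\ge2$. We show that $\wdd$ is fundamental, that is,
\begin{equation}\label{eq:d}
d_{i+1}\dots d_t\prec d_1\dots d_{t-i}\quad\text{and}\quad\ol{d_{i+1}\dots d_t}\lle d_1\dots d_{t-i}\qquad(1\le i<t).
\end{equation}
Deleting the first $i$ blocks of $\wc$ leaves $\wa\circ(d_{i+1}\dots d_t)$ if $d_i=0$, and the reflection of $\wa\circ\ol{d_{i+1}\dots d_t}$ if $d_i=1$. So \eqref{eq:fundamental} gives the first inequality when $d_i=0$, and the second when $d_i=1$. The first cannot hold at $i=1$ if $d_1=0$. Hence $\wdd$ begins with $1^p0$ for some $p\ge1$, and the cases already proved show that no run of equal digits in $\wdd$ is longer than $p$. In the remaining cases of \eqref{eq:d}, the left side therefore begins with fewer than $p$ ones. This gives the weak inequality, which is strict in the first case because $d_t=0$.

This contradicts the irreducibility of $\wc$. So $t=1$, and $\wc=\wa$ generates a plateau. By Lemma \ref{lem:rescale} with $n=1$, irreducibility also forces $\be>\be_1$, so the plateau lies in $(q_T,M+1]$.

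(ii) The condition $\be_{n+1}<\be\le\be_n$ means $\sqrt2<\be^{L_n}\le2$. By Lemma \ref{lem:rescale} and part (i) for $M=1$, the plateaus in $(q_{n+1}',q_n']$ are therefore generated by exactly the words $\wu_n\circ\wdd$ with $\wdd$ irreducible and $\wdd^\f\succ\tau_1\tau_2\dots$. Letting $\be\downarrow1$ in Lemmas \ref{lem:small} and \ref{lem:rescale} shows that $\wu_n\circ(\tau_1\tau_2\dots)=\al(q_{KL})$. Also $\wu_n\circ\wdd^\f=(\wu_n\circ\wdd)^\f$, since $\wdd$ ends in $0$. So the inequality on $\wdd^\f$ is equivalent to $(\wu_n\circ\wdd)^\f\succ\al(q_{KL})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~Akiyama and K.~Scheicher, Symmetric shift radix systems and finite expansions, {\em Math. Pannon.} {\bf 18} (2007), 101--124.

\bibitem{AB} R.~Alcaraz Barrera, Topological and ergodic properties of symmetric sub-shifts, {\em Discrete Contin. Dyn. Syst.} {\bf 34} (2014), 4459--4486.

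\bibitem{ABK} R.~Alcaraz Barrera, S.~Baker and D.~Kong, Entropy, topological transitivity, and dimensional properties of unique $q$-expansions, {\em Trans. Amer. Math. Soc.} {\bf 371} (2019), 3209--3258.

\bibitem{A} P.~C. Allaart, An algebraic approach to entropy plateaus in non-integer base expansions, arXiv:1812.09446.

\bibitem{AK19} P.~Allaart and D.~Kong, On the continuity of the Hausdorff dimension of the univoque set, {\em Adv. Math.} {\bf 354} (2019), 106729.

\bibitem{AK21} P.~Allaart and D.~Kong, Relative bifurcation sets and the local dimension of univoque bases, arXiv:1809.00323.

\bibitem{AC} J.-P. Allouche and M.~Cosnard, Non-integer bases, iteration of continuous real maps, and an arithmetic self-similar set, {\em Acta Math. Hungar.} {\bf 91} (2001), 325--332.

\bibitem{BK} C.~Baiocchi and V.~Komornik, Greedy and quasi-greedy expansions in non-integer bases, arXiv:0710.3001.

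\bibitem{BSV} M.~Barnsley, W.~Steiner and A.~Vince, Critical itineraries of maps with constant slope and one discontinuity, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 157} (2014), 547--565.

\bibitem{dVK} M.~de Vries and V.~Komornik, Unique expansions of real numbers, {\em Adv. Math.} {\bf 221} (2009), 390--427.

\bibitem{D} A.~Douady, Topological entropy of unimodal maps: monotonicity for quadratic polynomials, in {\em Real and Complex Dynamical Systems}, Kluwer, 1995, 65--87.

\bibitem{EJK} P.~Erd\H{o}s, I.~Jo\'o and V.~Komornik, Characterization of the unique expansions $1=\sum q^{-n_i}$ and related problems, {\em Bull. Soc. Math. France} {\bf 118} (1990), 377--390.

\bibitem{GH} P.~Glendinning and T.~Hall, Zeros of the kneading invariant and topological entropy for Lorenz maps, {\em Nonlinearity} {\bf 9} (1996), 999--1014.

\bibitem{GS} P.~Glendinning and N.~Sidorov, Unique representations of real numbers in non-integer bases, {\em Math. Res. Lett.} {\bf 8} (2001), 535--543.

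\bibitem{KKL} V.~Komornik, D.~Kong and W.~Li, Hausdorff dimension of univoque sets and Devil's staircase, {\em Adv. Math.} {\bf 305} (2017), 165--196.

\bibitem{KL} V.~Komornik and P.~Loreti, Subexpansions, superexpansions and uniqueness properties in non-integer bases, {\em Period. Math. Hungar.} {\bf 44} (2002), 197--218.

\bibitem{KLD} D.~Kong, W.~Li and F.~M. Dekking, Intersections of homogeneous Cantor sets and beta-expansions, {\em Nonlinearity} {\bf 23} (2010), 2815--2834.

\bibitem{LSZ} J.~Lu, W.~Steiner and Y.~Zou, Hausdorff dimension of double base expansions and binary shifts with a hole, arXiv:2509.04227.

\bibitem{MT} J.~Milnor and W.~Thurston, On iterated maps of the interval, in {\em Dynamical Systems}, Lecture Notes in Math. 1342, Springer, 1988, 465--563.

\bibitem{MS} M.~Misiurewicz and W.~Szlenk, Entropy of piecewise monotone mappings, {\em Studia Math.} {\bf 67} (1980), 45--63.

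\bibitem{Parry60} W.~Parry, On the $\beta$-expansions of real numbers, {\em Acta Math. Acad. Sci. Hungar.} {\bf 11} (1960), 401--416.

\bibitem{Parry66} W.~Parry, Symbolic dynamics and transformations of the unit interval, {\em Trans. Amer. Math. Soc.} {\bf 122} (1966), 368--378.

\bibitem{Renyi} A.~R\'enyi, Representations for real numbers and their ergodic properties, {\em Acta Math. Acad. Sci. Hungar.} {\bf 8} (1957), 477--493.

\end{thebibliography}

\end{document}
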